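\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Negative power integral equations by direct minimization]{Negative power integral equations on bounded domains by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We give a short, self-contained proof of the theorem of Dou, Guo and Zhu on existence and nonexistence of positive solutions to an integral equation with a negative power on a bounded domain. One pointwise lower bound for the potentials of a minimizing sequence settles the subcritical and critical cases together. No subcritical approximation, blowup analysis or rearrangement is used, and the reversed Hardy--Littlewood--Sobolev inequality is proved along the way rather than assumed.

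\smallskip
\noindent\textbf{Keywords.} Integral equation, negative power, reversed Hardy--Littlewood--Sobolev inequality, minimizing sequence

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020).} 45G10, 35J60

\section{Introduction}

In \cite{DZ19}, Dou and Zhu proposed the equation
\begin{equation}\label{eq}
f^{q-1}(x)=\int_\Omega\frac{f(y)}{|x-y|^{n-\alpha}}\,dy+\lambda\int_\Omega\frac{f(y)}{|x-y|^{n-\alpha-1}}\,dy,\qquad x\in\overline\Omega,
\end{equation}
on a bounded domain $\Omega\subset\R^n$ as an integral counterpart of the Brezis--Nirenberg problem \cite{BN}. They studied the range $\alpha<n$, which is governed by the sharp Hardy--Littlewood--Sobolev (HLS) inequality \cite{Lieb}. For $\alpha>n$ the critical exponent $q_\alpha=2n/(n+\alpha)$ is less than one, and the relevant inequality is the reversed HLS inequality of Dou and Zhu \cite{DZ15}; see also Beckner \cite{Be} and Ng\^o and Nguyen \cite{NN}.

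Write $d(\Omega)$ for the diameter of $\Omega$. Our aim is a simpler proof of the following result of Dou, Guo and Zhu \cite[Theorem 1.1]{DGZ}.

\begin{theorem}\label{main}
Let $\alpha>n\ge1$, and let $\Omega\subset\R^n$ be a bounded smooth domain.

\noindent{\rm(1)} If $0<q<q_\alpha$ and $\lambda>-1/d(\Omega)$, then \eqref{eq} has a positive solution in $C^1(\overline\Omega)$.

\noindent{\rm(2)} If $q=q_\alpha$ and $-1/d(\Omega)<\lambda<0$, then \eqref{eq} has a positive solution in $C^1(\overline\Omega)$.

\noindent{\rm(3)} If $q_\alpha\le q<1$, $\lambda\ge0$ and $\Omega$ is star-shaped, then \eqref{eq} has no positive solution in $C^1(\overline\Omega)$.
\end{theorem}

In \cite{DGZ}, part (1) is proved by the method of \cite{DGZ17}: an $L^1$ bound for a minimizing sequence $f_j$, weak convergence of $f_j^q$, and lower semicontinuity of the energy. Part (2) is then reached by letting $q\uparrow q_\alpha$. This requires a blowup analysis, with two-sided growth estimates for the rescaled solutions and limit problems on the whole space and on a half space, as well as the sharp reversed HLS inequality with its extremals. Weighted versions of the theorem are given in \cite{CGW}.

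We minimize directly at every exponent $q\le q_\alpha$. The main observation is that the potential of $f$ at a single point $a$ controls all of $f$ outside a small ball about $a$, while the energy controls $f$ inside that ball. The potentials of a minimizing sequence therefore stay away from zero; see \eqref{key}. A convexity argument (Lemma \ref{compact}) turns this bound into strong convergence, positivity of the limit and the equation, all at once. Applied on the sphere, the same lemma gives what we need of the reversed HLS inequality. The only outside tools are textbook facts such as H\"older's inequality and the Arzel\`a--Ascoli theorem.

Several ingredients come from earlier work. Part (3) follows, as in \cite{DGZ}, from the Pohozaev identity of \cite{DZ19}, which we rederive. The energy threshold and the test by a truncated extremal go back to Aubin \cite{Au} and Brezis and Nirenberg \cite{BN}, and are used in \cite{DGZ}. Splitting off a small ball is in the spirit of Lions \cite{Lions}. Equicontinuity of potentials is used in \cite{HZ,DGZ}. In Lemma \ref{hls}, the passage to the sphere is Lieb's \cite{Lieb}, and a related normalization of minimizing sequences occurs in \cite{FKT}. For symmetric decreasing functions, the estimates in that lemma have counterparts in \cite{CDDFH,GPX}.

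Section 2 contains the proof of part (3). In Section 3 we establish an existence criterion for $q\le q_\alpha$, which gives part (1). In Section 4 we verify the criterion at $q=q_\alpha$ and obtain part (2).

\medskip
\noindent\emph{Notation.} Put $\beta=\alpha-n>0$, so that $n/q_\alpha=n+\beta/2$. Functions on $\Omega$ are extended by zero, $B_r=B_r(0)$, and $c,C$ denote positive constants that may change from line to line. For $f\ge0$ and $s>0$ let
\[
\|f\|_s=\Big(\int f^s\Big)^{1/s},\qquad H_s(f)=\int_{\R^n}\int_{\R^n}|x-y|^sf(x)f(y)\,dx\,dy .
\]
H\"older's inequality gives $\|f\|_q\le|A|^{1/q-1/s}\|f\|_s$ if $0<q\le s$ and $f$ vanishes outside $A$. With
\[
k_\lambda(z)=|z|^\beta(1+\lambda|z|),
\]
equation \eqref{eq} reads $f^{q-1}=k_\lambda*f$ on $\overline\Omega$. Since $\beta>0$, we have $k_\lambda\in W^{1,1}_{\rm loc}(\R^n)$. Hence, for $f\in L^\infty(\Omega)$,
\begin{equation}\label{reg}
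k_\lambda*f\in C^1(\R^n)\quad\text{and}\quad\nabla(k_\lambda*f)=(\nabla k_\lambda)*f .
\end{equation}

\section{Nonexistence in the critical and supercritical cases}

We begin with the Pohozaev identity. Let $\nu$ be the outer unit normal of $\partial\Omega$.

\begin{lemma}\label{poh}
If $0<q<1$ and $f\in C^1(\overline\Omega)$ is a positive solution of \eqref{eq}, then
\begin{equation}\label{pohid}
\Big(1-\frac1q\Big)\int_{\partial\Omega}(x\cdot\nu)f^q\,d\sigma
=\Big(\frac n{q_\alpha}-\frac nq\Big)\int_\Omega f^q\,dx+\frac\lambda2H_{\beta+1}(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $u=k_\lambda*f=f^{q-1}$ and $J=\int_\Omega f\,x\cdot\nabla u\,dx$. Since $f\nabla u=(1-1/q)\nabla f^q$, the divergence theorem gives
\[
J=\Big(1-\frac1q\Big)\Big(\int_{\partial\Omega}(x\cdot\nu)f^q\,d\sigma-n\int_\Omega f^q\,dx\Big).
\]
On the other hand, $\nabla k_\lambda$ is odd and $z\cdot\nabla k_\lambda(z)=\beta k_\lambda(z)+\lambda|z|^{\beta+1}$. Using \eqref{reg} and symmetrizing in $x$ and $y$, we find
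\[
J=\frac12\int_\Omega\int_\Omega(x-y)\cdot\nabla k_\lambda(x-y)f(x)f(y)\,dx\,dy
=\frac\beta2\int_\Omega fu\,dx+\frac\lambda2H_{\beta+1}(f).
\]
As $fu=f^q$ and $n+\beta/2=n/q_\alpha$, this proves \eqref{pohid}.
\end{proof}

\begin{proof}[Proof of part {\rm(3)} of Theorem \ref{main}]
After a translation, $\Omega$ is star-shaped about the origin. Then $x\cdot\nu\ge0$ on $\partial\Omega$, and $\int_{\partial\Omega}x\cdot\nu\,d\sigma=n|\Omega|>0$. For a positive solution the left side of \eqref{pohid} is thus negative, because $q<1$. The right side is nonnegative, because $q\ge q_\alpha$ and $\lambda\ge0$. This is a contradiction.
\end{proof}

\section{Existence in the subcritical case}

The first lemma will be used both on $\overline\Omega$ and on the sphere. Let $X$ be a compact metric space with a finite nonzero Borel measure $m$. Let $k\ge0$ be a continuous symmetric function on $X\times X$, and let $0<q<1$. For $0\le f\in L^1(m)$ set
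\[
Kf(x)=\int_Xk(x,y)f(y)\,dm(y),\qquad E(f)=\int_Xf\,Kf\,dm ,
\]
and define
\[
Q=\inf\{E(f):0\le f\in L^1(m),\ \|f\|_q=1\}.
\]
By homogeneity, $E(f)\ge Q\|f\|_q^2$. A \emph{minimizing sequence} consists of functions $0\le f_j\in L^1(m)$ with $\|f_j\|_q=1$ and $E(f_j)\to Q$.

\begin{lemma}\label{compact}
Suppose that a minimizing sequence satisfies $Kf_j\ge c_0$ on $X$, with $c_0>0$ independent of $j$. Then $Q>0$, and a subsequence converges in $L^1(m)$ to a positive continuous function $g$ on $X$ with
\[
\|g\|_q=1,\qquad Kg=Qg^{q-1}\ \text{ on }X,\qquad E(g)=Q .
\]
\end{lemma}

\begin{proof}
Since $c_0\|f_j\|_1\le E(f_j)$, the sequence is bounded in $L^1(m)$. As $k$ is uniformly continuous, the functions $Kf_j$ are uniformly bounded and equicontinuous. Along a subsequence they converge uniformly to a continuous function $u\ge c_0$, and then
\begin{equation}\label{lim}
\int uf_j\,dm=E(f_j)+\int(u-Kf_j)f_j\,dm\longrightarrow Q .
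\end{equation}
Define a positive continuous function $g$ by $u=\tau g^{q-1}$, with the constant $\tau>0$ chosen so that $\|g\|_q=1$. Note that $\int ug\,dm=\tau$.

We first show that $\tau\ge Q$. For $0<t<1$, concavity of $s^q$ gives $\|(1-t)f_j+tg\|_q\ge1$. Hence
\[
Q\le E\big((1-t)f_j+tg\big)\longrightarrow(1-t)^2Q+2t(1-t)\tau+t^2E(g)\qquad(j\to\infty).
\]
Subtracting $Q$, dividing by $t$ and letting $t\to0$ gives $\tau\ge Q$.

Next consider $\varphi(s)=1-q+qs-s^q$ for $s\ge0$. This function is convex, vanishes at $s=1$ and is positive elsewhere. By \eqref{lim} and $\|f_j\|_q=\|g\|_q=1$,
\[
0\le\int g^q\varphi(f_j/g)\,dm=q\Big(\frac1\tau\int uf_j\,dm-1\Big)\longrightarrow q\Big(\frac Q\tau-1\Big)\le0 .
\]
So $Q=\tau>0$, and $\int g^q\varphi(f_j/g)\,dm\to0$. By convexity, for each $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that $|s-1|\le\varepsilon+C_\varepsilon\varphi(s)$ for all $s\ge0$. Therefore
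\[
\frac{c_0}\tau\,\|f_j-g\|_1\le\int g^q\,\Big|\frac{f_j}g-1\Big|\,dm\le\varepsilon+o(1).
\]
Thus $f_j\to g$ in $L^1(m)$. It follows that $Kg=\lim Kf_j=u=Qg^{q-1}$ on $X$, and so $E(g)=Q$.
\end{proof}

The next lemma is contained in the sharp reversed HLS inequality of \cite{DZ15}. We need neither the value of the constant nor the formula for the extremals, and what remains follows quickly from Lemma \ref{compact}. Let $w(x)=(1+|x|^2)^{1/2}$.

\begin{lemma}\label{hls}
There is a constant $N_\alpha>0$ such that
\begin{equation}\label{rhls}
H_\beta(f)\ge N_\alpha\|f\|_{q_\alpha}^2\qquad\text{whenever }f\ge0\text{ and }w^\beta f\in L^1(\R^n),
\end{equation}
and there is a function $U$ with
\begin{equation}\label{U}
\|U\|_{q_\alpha}=1,\qquad H_\beta(U)=N_\alpha,\qquad c\,w^{-2n-\beta}\le U\le C\,w^{-2n-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Take $q=q_\alpha$, and identify $X=\R^n\cup\{\infty\}$ with the unit sphere by stereographic projection. Let
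\[
dm=w^{-2n}dx,\qquad k(x,y)=\Big(\frac{|x-y|}{w(x)w(y)}\Big)^\beta .
\]
The expression in parentheses is half the chordal distance, so $k$ extends continuously to $X\times X$. For $f$ as in \eqref{rhls} put $F=w^{2n+\beta}f$ and $v=|\cdot|^\beta*f$. Since $(2n+\beta)q=2n$,
\[
\|F\|_{L^1(m)}=\int w^\beta f\,dx,\qquad \|F\|_{L^q(m)}=\|f\|_q,\qquad KF=w^{-\beta}v,\qquad E(F)=H_\beta(f).
\]
So \eqref{rhls} holds with $N_\alpha:=Q$. It suffices to find a minimizing sequence to which Lemma \ref{compact} applies. Then $N_\alpha>0$, and $U=w^{-2n-\beta}g$ satisfies \eqref{U}, because $g$ is positive and continuous on the compact space $X$.

Let $\|f\|_q=1$ and $M=\int f\,dx$. The function $v$ is continuous, positive and tends to infinity at infinity. After translating $f$, we may assume that $v$ is smallest at $0$. The dilation $f\mapsto t^{n/q}f(t\,\cdot)$ preserves this property as well as $\|f\|_q$ and $H_\beta(f)$. It multiplies $M$ by $t^{\beta/2}$ and $v(0)$ by $t^{-\beta/2}$. We may therefore arrange that
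\[
M=v(0)=\min v .
\]
Integrating $|x|^\beta\le2^\beta(|x-y|^\beta+|y|^\beta)$ against $f(y)\,dy$ gives $M|x|^\beta\le2^{\beta+1}v(x)$. Together with $M\le v(x)$, this yields $KF=w^{-\beta}v\ge cM$ on $\R^n$, and by continuity on $X$. Finally, by H\"older's inequality,
\[
1=\|F\|_{L^q(m)}\le C\int w^\beta f\,dx\le C\big(M+v(0)\big)=2CM .
\]
Hence $KF\ge c_0>0$, with $c_0$ depending only on $n$ and $\beta$. Normalizing each term of a minimizing sequence in this way completes the proof.
\end{proof}

We now return to $\Omega$ and assume $\lambda>-1/d(\Omega)$. Take $X=\overline\Omega$, let $m$ be Lebesgue measure on $\Omega$, and let $k(x,y)=k_\lambda(x-y)$. Then
\begin{equation}\label{kappa}
k(x,y)\ge\kappa|x-y|^\beta\ \text{ on }\overline\Omega\times\overline\Omega,\qquad\kappa=\min\{1,1+\lambda d(\Omega)\}>0 .
\end{equation}
Here $Kf=k_\lambda*f$ and $E(f)=H_\beta(f)+\lambda H_{\beta+1}(f)$. Denote the corresponding infimum $Q$ by $Q_{\lambda,q}$.

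\begin{proposition}\label{crit}
Let $\lambda>-1/d(\Omega)$. Suppose that either $0<q<q_\alpha$, or $q=q_\alpha$ and $Q_{\lambda,q}<N_\alpha$. Then \eqref{eq} has a positive solution in $C^1(\overline\Omega)$.
\end{proposition}

\begin{proof}
For $r>0$ with $2|\lambda|r<1$, put
\[
N(r)=(1-2|\lambda|r)\,|B_r|^{2/q_\alpha-2/q}\,N_\alpha .
\]
As $r\to0$, this tends to $\infty$ if $q<q_\alpha$ and to $N_\alpha$ if $q=q_\alpha$. In both cases we can fix $r$ with $N(r)>Q_{\lambda,q}$.

Let $0\le f\in L^1(\Omega)$ and $a\in\overline\Omega$. Write $f=f'+f''$, where $f'=f\,\mathbf 1_{B_r(a)}$. Since $k\ge0$, inequality \eqref{rhls} and H\"older's inequality give
\[
E(f)\ge E(f')\ge(1-2|\lambda|r)H_\beta(f')\ge N(r)\|f'\|_q^2 .
\]
By \eqref{kappa} and H\"older's inequality,
\[
Kf(a)\ge\kappa r^\beta\|f''\|_1\ge\kappa r^\beta|\Omega|^{1-1/q}\|f''\|_q .
\]
Since $\|f\|_q^q=\|f'\|_q^q+\|f''\|_q^q$, we conclude that
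\begin{equation}\label{key}
\|f\|_q^q\le\Big(\frac{E(f)}{N(r)}\Big)^{q/2}+C\big(Kf(a)\big)^q\qquad\text{for every }a\in\overline\Omega,
\end{equation}
with $C$ independent of $f$ and $a$.

Along a minimizing sequence the left side of \eqref{key} equals $1$, while the first term on the right tends to $(Q_{\lambda,q}/N(r))^{q/2}<1$. So $Kf_j\ge c_0>0$ on $\overline\Omega$ for all large $j$. By Lemma \ref{compact}, $Q_{\lambda,q}>0$ and there is a positive $g\in C(\overline\Omega)$ with $Kg=Q_{\lambda,q}\,g^{q-1}$. Then $f=Q_{\lambda,q}^{1/(q-2)}g$ solves \eqref{eq}. Finally, $Kf$ is positive on $\overline\Omega$, so $f=(Kf)^{1/(q-1)}\in C^1(\overline\Omega)$ by \eqref{reg}.
\end{proof}

The first alternative in Proposition \ref{crit} is part (1) of Theorem \ref{main}.

\section{Existence in the critical case}

It remains to check the strict inequality required in Proposition \ref{crit}.

\begin{lemma}\label{strict}
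If $-1/d(\Omega)<\lambda<0$, then $Q_{\lambda,q_\alpha}<N_\alpha$.
\end{lemma}

\begin{proof}
Let $q=q_\alpha$. After a translation, $B_\rho\subset\Omega$ for some $\rho>0$. With $U$ as in \eqref{U} and $R>2$, set
\[
U_R=U\,\mathbf 1_{B_R},\qquad h(x)=(R/\rho)^{n/q}\,U_R(Rx/\rho).
\]
Then $h$ vanishes outside $B_\rho$, and a change of variables gives
\[
\|h\|_q=\|U_R\|_q,\qquad H_\beta(h)=H_\beta(U_R)\le N_\alpha,\qquad H_{\beta+1}(h)=\frac\rho R\,H_{\beta+1}(U_R).
\]
The upper bound in \eqref{U} gives $\int_{|x|>R}U^q\,dx\le CR^{-n}$, so $\|h\|_q^2\ge1-CR^{-n}$. Next we use the lower bound in \eqref{U}, keeping only the region $|y|<1$, $2<|x|<R$, where $|x-y|\ge|x|/2$. This gives
\[
H_{\beta+1}(U_R)\ge c\int_{2<|x|<R}|x|^{1-2n}\,dx=c'\int_2^R s^{1-n}\,\frac{ds}s\ge c'R^{1-n}\log\frac R2 .
\]
All constants here are independent of $R$. Since $\lambda<0$, we obtain
\[
E(h)-N_\alpha\|h\|_q^2\le R^{-n}\Big(CN_\alpha-c'|\lambda|\rho\log\frac R2\Big),
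\]
and the right side is negative for large $R$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Part (2) follows from Lemma \ref{strict} and Proposition \ref{crit}. Parts (3) and (1) were proved in Sections 2 and 3.
\end{proof}

\begin{remark}
The logarithm in Lemma \ref{strict} matters only for $n=1$, where the truncation error $R^{-n}$ has the same order as the factor $\rho/R$. Sections 3 and 4 use no regularity of $\partial\Omega$. They also show that, in cases (1) and (2), every minimizing sequence has a subsequence converging in $L^1(\Omega)$ to a minimizer.
\end{remark}

\end{document}
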